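# A short proof of endpoint localization for directed polymers in continuous space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakhtin and Seo proved that the endpoint of a directed polymer in $\mathbb R^d$, with an arbitrary reference walk, is asymptotically clustered and geometrically localized with positive density exactly in the low temperature phase. Their proof, like the lattice proof of Bates and Chatterjee, goes through a compactification of the space of probability measures and a variational problem on it. We give a short direct proof under a weaker moment assumption. Both localization statements follow from one second-moment inequality for the free energy lost during a block of $m$ steps.

## 1. The theorem

### The model

We use the model of Bakhtin and Seo [BS]. Under $P^x$, let $(\omega_k)_{k\ge0}$ be a random walk in $\mathbb R^d$ started at $x$. Its step law $\lambda$ is any probability measure other than a Dirac mass. Write $E^\mu=\int\mu(dx)\,E^x$.

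Under $\mathbf P$, let $X(1,\cdot),X(2,\cdot),\dots$ be i.i.d. stationary real random fields on $\mathbb R^d$ with continuous paths, such that $X(1,0)$ is not a.s. constant. The fields are $M$-dependent: their restrictions to two sets at distance greater than $M$ are independent. Fix $\beta\ge0$ and assume
$$
\mathbf E\,e^{\beta X(1,0)}<\infty,\qquad \mathbf E\big[(\beta X(1,0))^2\big]<\infty. \tag{1}
$$

Put $\zeta_k(x)=e^{\beta X(k,x)}/\mathbf E e^{\beta X(1,0)}$ and $H_m(\omega)=\prod_{k=1}^m\zeta_k(\omega_k)$. For an initial probability measure $\mu$, the normalized partition function and the endpoint law are
$$
W_m(\mu)=E^\mu[H_m],\qquad \rho_m^\mu(\cdot)=\frac{E^\mu[H_m;\ \omega_m\in\cdot\,]}{W_m(\mu)}.
$$
Note that $\mathbf EW_m(\mu)=1$. We omit $\mu$ when $\mu=\delta_0$. Let
$$
a_m=-\mathbf E\log W_m,\qquad \Lambda=\lim_{m\to\infty}a_m/m\ \ge0 .
$$
The limit exists by Lemma 1. In [BS], the critical value $\beta_c$ is defined by the property that $\Lambda>0$ for $\beta>\beta_c$ and $\Lambda=0$ for $\beta\le\beta_c$. We state the result directly in terms of $\Lambda$.

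Balls $B_r(x)$ are open, and $|S|$ is the Lebesgue measure of a set $S$. For a finite measure $\mu$ and $r,\varepsilon>0$, put $Q_r(\mu)=\sup_x\mu(B_r(x))$ and
$$
A_r^\varepsilon(\mu)=\Big\{x:\frac{\mu(B_r(x))}{|B_r|}>\varepsilon\Big\},\qquad
A_0^\varepsilon(\mu)=\Big\{x:\liminf_{t\downarrow0}\frac{\mu(B_t(x))}{|B_t|}>\varepsilon\Big\}.
$$
For $r\ge0$, the *clustered mass* is $\Phi_r^\varepsilon(\mu)=\mu(A_r^\varepsilon(\mu))$. We write $\langle u_i\rangle_n=\frac1n\sum_{i=0}^{n-1}u_i$ for time averages.

**Theorem.** *Assume (1).*

**(a) Clustering.** *If $\Lambda>0$, then almost surely, for every $r\ge0$ and every positive sequence $\varepsilon_i\to0$,*
$$\lim_{n\to\infty}\big\langle\Phi_r^{\varepsilon_i}(\rho_i)\big\rangle_n=1 .$$

**(b) Geometric localization.** *If $\Lambda>0$, then for every $\delta>0$ there are deterministic $K<\infty$ and $\theta>0$ such that*
$$\liminf_{n\to\infty}\big\langle\mathbf 1\{Q_K(\rho_i)>1-\delta\}\big\rangle_n\ge\theta\quad\text{a.s.}$$

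**(c) Converses.** *If $\Lambda=0$, there is a deterministic positive sequence $\varepsilon_i\to0$ such that almost surely, for all $r,K>0$ and $\delta\in(0,1)$,*
$$\lim_{n\to\infty}\big\langle\Phi_r^{\varepsilon_i}(\rho_i)\big\rangle_n=0,\qquad
\lim_{n\to\infty}\big\langle\mathbf 1\{Q_K(\rho_i)>1-\delta\}\big\rangle_n=0 .$$

This contains Theorems 1.1 and 1.2 of [BS]. (We use the arXiv numbering. The factor $1/n$ is omitted by misprint in their Theorem 1.1(b) and appears in its restatement, Theorem 6.7(b).) The case $r=0$ of (a) is their *asymptotic local clustering*. For absolutely continuous $\lambda$ it is their *clustering of densities*, since $A_0^\varepsilon(\rho_i)=\{d\rho_i/dx>\varepsilon\}$ up to a null set when $i\ge1$.

### Previous results

On $\mathbb Z^d$, Carmona and Hu [CH] and Comets, Shiga and Yoshida [CSY] showed that $\Lambda>0$ is equivalent to localization of a positive fraction of the endpoint mass, on average over time. Vargas [V] introduced *asymptotic pure atomicity*, the lattice form of (a). He proved it, in probability, for environments with $\mathbf Ee^{\beta X}=\infty$.

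Bates and Chatterjee [BC] proved the lattice form of the whole theorem for the simple random walk, assuming $\mathbf Ee^{\pm2\beta X}<\infty$. Bates [B] extended it to arbitrary lattice walks, assuming $\mathbf Ee^{\pm tX}<\infty$ for some $t>\beta$. Bröker and Mukherjee [BM] proved pure atomicity for a Brownian polymer in a Gaussian environment. Bakhtin and Seo [BS] treated the present model, assuming $\mathbf Ee^{\pm2\beta X}<\infty$. Finer results are known for exactly solvable one-dimensional models [CN, DZ].

To my knowledge, every earlier proof of (a) or (b) that covers the whole low temperature phase in general dimension follows the program of [BC]. One embeds the endpoint laws in a metrized Mukherjee–Varadhan compactification [MV] and proves that the one-step update map is continuous there. One then shows that the empirical measures approach the invariant laws that minimize an energy functional, and analyzes those minimizers.

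### What is new

The contribution is a proof that needs none of this program. We work with the function
$$\ell_m(\mu)=-\mathbf E\log W_m(\mu)$$
on ordinary probability measures, for a large fixed $m$. Its time average along $(\rho_i)$ is $m\Lambda$ (Lemma 1). On the other hand, $\ell_m(\mu)=O(\sqrt m)$ unless the paths starting from a single ball have a definite chance of gaining a large weight (Lemma 2). Comparing $m$ with $\sqrt m$ gives both (a) and (b).

The proof also needs less integrability. Condition (1) asks for no negative exponential moment and no positive one beyond $\beta$. The metric and the variational formula of [BS], which are of independent interest, are neither used nor reproved here.

Several ingredients are classical. The martingale analysis of the one-step quantity $\ell_1$ is the method of [CH, CSY, V]. The bound $\ell_m\le a_m$ is the usual superadditivity argument, and it also underlies the variational formula of [BC]. Concentration by removing one time layer is as in [CSY, LW]. Combining concentration with a second moment is a well-known device; see Frieze [F], and [CH] for polymers.

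### Standard tools

Besides elementary measure theory and Fourier analysis, we use three textbook facts.

**(T1) Efron–Stein inequality** [BLM, Theorem 3.1]. Let $F\in L^2$ be a function of $m$ independent random elements, and let $F_k\in L^2$ be a function of all but the $k$-th. Then $\operatorname{Var}F\le\sum_k\mathbf E(F-F_k)^2$.

**(T2) Martingale strong law.** Let $(\mathcal G_i)$ be a filtration and fix $m$. If $Y_i$ is $\mathcal G_{i+m}$-measurable and $\sup_i\mathbf EY_i^2<\infty$, then $\langle Y_i-\mathbf E[Y_i\mid\mathcal G_i]\rangle_n\to0$ a.s. This is the strong law for $L^2$-bounded martingale differences, applied to each residue class of $i$ modulo $m$.

**(T3) Differentiation of measures** [R, Chapter 7]. Let $\mu=f\,dx+\mu_s$ be the Lebesgue decomposition of a finite measure. As $t\downarrow0$, the ratio $\mu(B_t(x))/|B_t|$ tends to $f(x)$ Lebesgue-a.e., and to $\infty$ $\mu_s$-a.e. Consequently $\mu(S)\le\varepsilon|S|$ for every Borel set $S$ disjoint from $A_0^\varepsilon(\mu)$.

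From now on, $\mathcal G_i$ is generated by $X(1,\cdot),\dots,X(i,\cdot)$, and
$$\sigma^2=1+\mathbf E\big[(\log\zeta_1(0))^2\big]<\infty.$$

## 2. Two lemmas

The Markov property of the walk and the independence of the time layers give:
$$
\text{given }\mathcal G_i,\quad (W_{i+m}/W_i,\ \rho_{i+m})\ \text{ has the law of }\ (W_m(\mu),\ \rho_m^\mu)\ \text{ with }\mu=\rho_i. \tag{2}
$$

**Lemma 1.** *For every $m\ge1$ and every probability measure $\mu$:*

1. *$\operatorname{Var}\log W_m(\mu)\le\sigma^2m$.*
2. *The function $\ell_m$ is convex, and $0\le\ell_m(\mu)\le a_m$.*
3. *The limit $\Lambda$ exists, and $\langle\ell_m(\rho_i)\rangle_n\to m\Lambda$ a.s.*

*Proof.* (1) We have $(\log t)^2\le t+\max(0,-\log t)^2$, and the right side is convex in $t$. By Jensen's inequality,
$$\Big\|\log\int\zeta_k\,d\pi\Big\|_2\le\sigma\quad\text{for every probability measure }\pi .$$
Let $F=\log W_m(\mu)$, and let $F_k$ be the same quantity with the factor $\zeta_k(\omega_k)$ omitted from $H_m$. Then $F-F_k=\log\int\zeta_k\,d\pi_k$, where $\pi_k$ is the law of $\omega_k$ under the polymer measure with that factor omitted. Since $\pi_k$ is independent of $\zeta_k$, we get $\|F-F_k\|_2\le\sigma$. As $F_m=\log W_{m-1}(\mu)$, induction gives $\|F\|_2\le m\sigma$. Now apply (T1).

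(2) The function $\ell_m$ is convex because $W_m(\mu)$ is linear in $\mu$. Jensen's inequality and stationarity give
$$0=-\log\mathbf EW_m(\mu)\le\ell_m(\mu)\le\int\ell_m(\delta_x)\,\mu(dx)=a_m .$$

(3) Put $Y_i=\log W_i-\log W_{i+m}$. By the Markov property (2), $\|Y_i\|_2\le m\sigma$ and $\mathbf E[Y_i\mid\mathcal G_i]=\ell_m(\rho_i)$. In particular $a_{i+m}-a_i=\mathbf EY_i\le a_m$, so $\Lambda$ exists by subadditivity. By (T2) and telescoping,
$$
\sum_{i=0}^{n-1}\ell_m(\rho_i)=-\sum_{j=0}^{m-1}\log W_{n+j}+o(n)\quad\text{a.s.} \tag{3}
$$
It remains to see that $-n^{-1}\log W_n\to\Lambda$ a.s. Along the squares $n=k^2$, this follows from part 1, Chebyshev's inequality and the Borel–Cantelli lemma. By (3) with $m=1$, the sequence $-\log W_n$ differs by $o(n)$ from a nondecreasing sequence. Hence the convergence holds along all $n$. ∎

Next we approximate the partition function by a bounded local field. Fix $m$, and let $\Delta=\max_{0\le j,k\le m}|\omega_j-\omega_k|$ be the diameter of the path. Define
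$$U(x)=\min\big\{R,\ E^x[H_m;\ \Delta\le R]\big\}\ \le\ W_m(\delta_x).$$
The mean $\mathbf EU(x)$ does not depend on $x$ and increases to $1$ as $R\to\infty$. Fix $R=R(m)\ge1$ such that $\mathbf EU(x)\ge\frac12$, and put $D=2R+M+1$.

The variable $U(x)$ depends only on the environment within distance $R$ of $x$. So $U(x)$ and $U(y)$ are independent when $|x-y|\ge D$. For a measure $\nu$, put
$$V_x^\nu=\int_{B_D(x)}U(y)\,\nu(dy).$$

**Lemma 2 (main inequality).** *Let $\nu$ have total mass $s\in(0,1]$. For every $L>0$,*
$$
s\,\ell_m(\nu/s)\le1+2\sigma\sqrt m\,\Big(1+L+R^2\sup_x\mathbf P(V_x^\nu>L)\Big)^{1/2}.
$$

*Proof.* Write $W=W_m(\nu/s)$, $\ell=\ell_m(\nu/s)$ and $T=s^{-1}\int U\,d\nu$. Then $\mathbf ET\ge\frac12$. Also $T\le W$, so $T\log W\ge T\log T\ge-\frac12$. The variable $\ell+\log W$ is centered. By Cauchy–Schwarz and the variance bound of Lemma 1,
$$
\tfrac12\ell-\tfrac12\le\mathbf E\big[T(\ell+\log W)\big]\le\sigma\sqrt m\,\|T\|_2 .
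$$
Hence $s\ell\le1+2\sigma\sqrt m\,\|sT\|_2$. Separating the pairs with $|x-y|\ge D$ from the others,
$$
\|sT\|_2^2=\iint\mathbf E[U(x)U(y)]\,\nu(dx)\nu(dy)\le1+\int\mathbf E[U(x)V_x^\nu]\,\nu(dx).
$$
Both $U(x)$ and $V_x^\nu$ are at most $R$, so $U(x)V_x^\nu\le L\,U(x)+R^2\,\mathbf 1\{V_x^\nu>L\}$. Taking expectations and using $\mathbf EU(x)\le1$ finishes the proof. ∎

## 3. Clustering: proof of (a)

Fix $r>0$ and $m$. We claim that for all $\varepsilon$ small enough, depending on $r$ and $m$, every probability measure $\mu$ satisfies
$$
\ell_m(\mu)\le a_m\,\Phi_r^\varepsilon(\mu)+1+3\sigma\sqrt m. \tag{4}
$$

Let $\nu$ be the restriction of $\mu$ to the complement of $A_r^\varepsilon(\mu)$. Its mass is $s=1-\Phi_r^\varepsilon(\mu)$. If $s=0$, then (4) follows from $\ell_m\le a_m$, so assume $s>0$.

A ball of radius $r/2$ with positive $\nu$-mass contains a point $y\notin A_r^\varepsilon(\mu)$, and therefore lies inside $B_r(y)$. Thus $Q_{r/2}(\nu)\le\varepsilon|B_r|$. Covering a ball of radius $D$ by finitely many balls of radius $r/2$, we get $Q_D(\nu)\le1/R$ for small $\varepsilon$, uniformly in $\mu$.

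Then $V_x^\nu\le1$ for every $x$, and Lemma 2 with $L=1$ gives $s\,\ell_m(\nu/s)\le1+3\sigma\sqrt m$. Convexity and $\ell_m\le a_m$ give
$$\ell_m(\mu)\le(1-s)\,a_m+s\,\ell_m(\nu/s),$$
which proves (4).

Work on the almost sure event where $\langle\ell_m(\rho_i)\rangle_n\to m\Lambda$ for all $m$. If $\varepsilon_i\to0$, then (4) applies to $\mu=\rho_i$ and $\varepsilon=\varepsilon_i$ for all large $i$. Averaging over $i$,
$$
\liminf_{n\to\infty}\big\langle\Phi_r^{\varepsilon_i}(\rho_i)\big\rangle_n\ge\frac{m\Lambda-1-3\sigma\sqrt m}{a_m}.
$$
Since $a_m/m\to\Lambda>0$, the right side tends to $1$ as $m\to\infty$. This proves (a) for $r>0$.

For $r=0$, Fubini's theorem gives $\int\mu(B_1(x))\,dx=|B_1|$. Hence $|A_1^{\sqrt\varepsilon}(\mu)|\le1/\sqrt\varepsilon$ by Markov's inequality. Applying (T3) to $S=A_1^{\sqrt\varepsilon}(\mu)\setminus A_0^\varepsilon(\mu)$ gives
$$\Phi_0^\varepsilon(\mu)\ge\Phi_1^{\sqrt\varepsilon}(\mu)-\sqrt\varepsilon .$$
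So the case $r=0$ follows from the case $r=1$ with the sequence $\sqrt{\varepsilon_i}$. ∎

## 4. Geometric localization: proof of (b)

Put $L=4/\delta$. Since $\Lambda>0$, we can fix $m$ such that
$$m\Lambda/2\ge1+2\sigma\sqrt{m(L+2)} .$$
This fixes $R$ and $D$. Then choose $K>2D$ with $P^0(\Delta>K-2D)\le R^{-2}$. We show that for every probability measure $\mu$,
$$
\ell_m(\mu)>m\Lambda/2\quad\Longrightarrow\quad\mathbf P\big(Q_K(\rho_m^\mu)>1-\delta\big)\ge\frac1{2R^2}. \tag{5}
$$

Suppose $\ell_m(\mu)>m\Lambda/2$. By Lemma 2 with $\nu=\mu$, there is a point $x$ such that the event
$$\Gamma=\{V_x^\mu>L\}$$
has probability at least $R^{-2}$. On $\Gamma$ we have $W_m(\mu)>L$. Moreover, $\Gamma$ depends only on the environment in $B_{D+R}(x)$.

Let $N=E^\mu[H_m;\ \omega_m\notin B_K(x)]$ be the weight of the paths ending outside $B_K(x)$. These paths are of two kinds.

- A path that avoids $B_{2D}(x)$ up to time $m$ stays at distance at least $D-R>M$ from $B_{D+R}(x)$. Its weight is independent of $\Gamma$, so $\mathbf E[H_m(\omega);\Gamma]=\mathbf P(\Gamma)$.
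- A path that visits $B_{2D}(x)$ and ends outside $B_K(x)$ has $\Delta>K-2D$. For such a path we use $\mathbf E[H_m(\omega);\Gamma]\le1$.

The law of $\Delta$ does not depend on the starting point. Integrating over paths therefore gives
$$\mathbf E[N;\Gamma]\le\mathbf P(\Gamma)+R^{-2}\le2\,\mathbf P(\Gamma).$$
By Markov's inequality, the event $\Gamma\cap\{N\le4\}$ has probability at least $\mathbf P(\Gamma)/2\ge1/(2R^2)$. On this event,
$$\rho_m^\mu\big(B_K(x)^c\big)=\frac N{W_m(\mu)}<\frac4L=\delta .$$
This proves (5).

Now put $Y_i=\mathbf 1\{Q_K(\rho_{i+m})>1-\delta\}$. By (2), (5) and $\ell_m\le a_m$,
$$
\mathbf E[Y_i\mid\mathcal G_i]\ge\frac{\mathbf 1\{\ell_m(\rho_i)>m\Lambda/2\}}{2R^2}\ge\frac{\ell_m(\rho_i)-m\Lambda/2}{2R^2a_m}.
$$
By (T2) and Lemma 1, almost surely
$$\liminf_{n\to\infty}\langle Y_i\rangle_n\ge\theta:=\frac{m\Lambda}{4R^2a_m}>0 .$$
Shifting the index by $m$ does not change this lower limit, so (b) follows. ∎

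## 5. The converses: proof of (c)

We need to know that a concentrated measure loses a definite amount of free energy in one step. This takes a short argument, because the environment may have negative correlations.

**Lemma 3.** *Let $\beta>0$. If $\mu_j$ are probability measures with $\ell_1(\mu_j)\to0$, then $Q_1(\mu_j)\to0$.*

*Proof.* Suppose not. Since $\ell_1$ is translation invariant, we may pass to a subsequence and translate so that $\inf_j\mu_j(B_1(0))>0$. The measures $\nu_j=\mu_j*\lambda$ then give mass bounded away from zero to some fixed ball. By Helly's selection theorem, we may assume that $\nu_j$ converges vaguely to a finite measure $\nu\ne0$.

Let $w_j=W_1(\mu_j)=\int\zeta_1\,d\nu_j$. Since $\mathbf E[w_j-1-\log w_j]=\ell_1(\mu_j)\to0$, we have $w_j\to1$ in probability. Hence $\mathbf E|w_j-1|=2\,\mathbf E(1-w_j)^+\to0$. Define
$$h(x)=\mathbf E\big[(\zeta_1(x)-1)\operatorname{sgn}(\zeta_1(0)-1)\big].$$
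This function vanishes for $|x|>M$, and $h(0)=\mathbf E|\zeta_1(0)-1|>0$. It is continuous, because $x\mapsto\zeta_1(x)$ is continuous in $L^1(\mathbf P)$ by Scheffé's lemma. By stationarity, for every $y$,
$$
\int h(x-y)\,\nu(dx)=\lim_j\int h(x-y)\,\nu_j(dx)=\lim_j\mathbf E\big[(w_j-1)\operatorname{sgn}(\zeta_1(y)-1)\big]=0 .
$$
Taking Fourier transforms in $y$ gives $\hat h(-\xi)\,\hat\nu(\xi)=0$ for all $\xi$. Since $\hat\nu$ is continuous and $\hat\nu(0)>0$, the function $\hat h$ vanishes near the origin. But $\hat h$ is real analytic, because $h$ has compact support. So $h\equiv0$, contradicting $h(0)>0$. ∎

Assume $\Lambda=0$. We first show that
$$q_n:=\langle Q_1(\rho_i)\rangle_n\to0\quad\text{a.s.} \tag{6}$$

Suppose $\beta>0$. By Lemma 3, for every $\eta>0$ there is $b>0$ such that $Q_1(\mu)>\eta$ implies $\ell_1(\mu)\ge b$. Thus $Q_1\le\eta+\ell_1/b$. By Lemma 1, $\langle\ell_1(\rho_i)\rangle_n\to0$ a.s., so $\limsup q_n\le\eta$ for every $\eta>0$.

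Suppose $\beta=0$, so that $\rho_i=\lambda^{*i}$. Fix distinct points $u,v$ in the support of $\lambda$. The equality $|\hat\lambda(\xi)|=1$ forces $\xi\cdot(u-v)\in2\pi\mathbb Z$, so $|\hat\lambda|<1$ almost everywhere. With $\gamma$ the standard Gaussian measure, dominated convergence gives
$$
e^{-2}Q_1(\rho_i)^2\le\iint e^{-|x-y|^2/2}\rho_i(dx)\rho_i(dy)=\int|\hat\lambda|^{2i}\,d\gamma\to0 .
$$
This proves (6) in both cases.

By covering, $Q_r\le C_rQ_1$ for a constant $C_r$ depending only on $r$ and $d$. Hence
$$\big\langle\mathbf 1\{Q_K(\rho_i)>1-\delta\}\big\rangle_n\le\frac{C_K\,q_n}{1-\delta}\to0,$$
which is the second assertion of (c).

For the first assertion, use (6) to choose deterministic integers $0=n_0<n_1<\cdots$ such that
$$\mathbf P\Big(\sup_{n\ge n_k}q_n>4^{-k}\Big)\le2^{-k}\qquad(k\ge1).$$
Set $\varepsilon_n=2^{-k}$ for $n_k\le n<n_{k+1}$. By the Borel–Cantelli lemma, $q_n/\varepsilon_n\to0$ a.s. The set $A_r^\varepsilon(\mu)$ is empty unless $Q_r(\mu)>\varepsilon|B_r|$, so $\Phi_r^\varepsilon(\mu)\le Q_r(\mu)/(\varepsilon|B_r|)$ for every probability measure $\mu$. Since $(\varepsilon_i)$ is nonincreasing,
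$$
\big\langle\Phi_r^{\varepsilon_i}(\rho_i)\big\rangle_n\le\frac{C_r}{|B_r|}\cdot\frac{q_n}{\varepsilon_n}\to0\qquad\text{for every }r>0 .
$$
This completes the proof of the theorem. ∎

**Remark (the lattice).** The same proof applies to an i.i.d. environment on $\mathbb Z^d$ and any nondegenerate walk on $\mathbb Z^d$. Take all points in $\mathbb Z^d$, with $M=0$ and $r=\frac12$, so that balls of radius $r$ are single sites. The case $r=0$ is not needed. Neither is the Fourier step in Lemma 3, since $h=h(0)\mathbf 1_{\{0\}}$. This recovers the pure atomicity and positive-density localization theorems of [BC, B] under assumption (1).

## References

[B] E. Bates, *Localization of directed polymers with general reference walk*, Electron. J. Probab. 23 (2018). arXiv:1708.03713.

[BC] E. Bates and S. Chatterjee, *The endpoint distribution of directed polymers*, Ann. Probab. 48 (2020), 817–871.

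[BLM] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

[BM] Y. Bröker and C. Mukherjee, *Localization of the Gaussian multiplicative chaos in the Wiener space and the stochastic heat equation in strong disorder*, Ann. Appl. Probab. 29 (2019). arXiv:1808.05202.

[BS] Y. Bakhtin and D. Seo, *Localization of directed polymers in continuous space*, Electron. J. Probab. 25 (2020), no. 142, 1–56. arXiv:1905.00930.

[CH] P. Carmona and Y. Hu, *On the partition function of a directed polymer in a Gaussian random environment*, Probab. Theory Related Fields 124 (2002), 431–457.

[CN] F. Comets and V.-L. Nguyen, *Localization in log-gamma polymers with boundaries*, Probab. Theory Related Fields 166 (2016), 429–461.

[CSY] F. Comets, T. Shiga and N. Yoshida, *Directed polymers in a random environment: path localization and strong disorder*, Bernoulli 9 (2003), 705–723.

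[DZ] S. Das and W. Zhu, *Localization of the continuum directed random polymer*, arXiv:2203.03607.

[F] A. Frieze, *On the independence number of random graphs*, Discrete Math. 81 (1990), 171–175.

[LW] Q. Liu and F. Watbled, *Exponential inequalities for martingales and asymptotic properties of the free energy of directed polymers in a random environment*, Stochastic Process. Appl. 119 (2009), 3101–3132.

[MV] C. Mukherjee and S. R. S. Varadhan, *Brownian occupation measures, compactness and large deviations*, Ann. Probab. 44 (2016), 3934–3964.

[R] W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.

[V] V. Vargas, *Strong localization and macroscopic atoms for directed polymers*, Probab. Theory Related Fields 138 (2007), 391–410.
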